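\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

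\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Operators with a moment sequence and without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Invariant subspace, moment sequence, Jacobi matrix, sequence space}
\subjclass[2020]{Primary: 47A15. Secondary: 47A57, 47B36.}

\begin{document}

\begin{abstract}
An operator $T$ admits a moment sequence if, for some non-zero vectors $x$ and $y$, the numbers
$\langle T^n x, y \rangle$ are the moments of a positive measure on the real line. By a theorem of Atzmon and
Godefroy, over the real scalars every such operator has a non-trivial closed invariant subspace. We prove that this
is false on the complex Hilbert space. The measures occurring in our counterexamples are dense in total variation,
and the operators can have arbitrarily small imaginary parts. As an application we obtain real Jacobi matrices,
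arbitrarily close to the free one, which act on a Hilbert space of complex sequences without non-trivial closed
invariant subspaces. The proof combines the coupled-block construction with a reflection argument in a notched domain.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a bounded operator on a Hilbert space $H$ of dimension greater than one. We call $T$ \emph{transitive}
if its only closed invariant subspaces are $\{0\}$ and $H$. We say that $T$ \emph{admits a moment sequence} if there
are non-zero $x, y \in H$ and a finite positive Borel measure $\mu$ on $\RR$ such that
\begin{equation} \label{eq:1}
	\langle T^n x, y \rangle = \int_\RR t^n \ud \mu(t), \quad (n \geq 0).
\end{equation}
In this case $\mu$ is called a \emph{moment measure} of $T$. On a Banach space one takes $y$ from the dual space.
An operator fails to be transitive exactly when \eqref{eq:1} holds with $\mu = 0$ for some non-zero $x$ and $y$.

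Atzmon and Godefroy \cite{AG} proved that on a \emph{real} Banach space of dimension greater than one every operator
admitting a moment sequence has a non-trivial closed invariant subspace (see also \cite{AGK}). Their theorem grew out
of the work of Lomonosov \cite{Lomonosov} and Simoni\v{c} \cite{Simonic} on compact perturbations of self-adjoint
operators. In \cite{Grivaux} moment sequences were applied to real tridiagonal matrices acting on sequence spaces.
In \cite{FJKP} further classes of operators with moment sequences were found. For an exposition we refer to \cite{CP}.

As far as we know, it has remained open whether the theorem of Atzmon and Godefroy holds for \emph{complex} scalars.
The interest of this question comes from the fact that every operator with compact imaginary part admits a moment
sequence (see \cite{Simonic, FJKP}). Thus a positive answer would solve the invariant subspace problem for these
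operators, see \cite{LS} for its history. Transitive operators on the complex Hilbert space were constructed only
recently in \cite{Claude}. The construction is explained in \cite{Tao}, and in \cite{Badea} it was adapted to give
quasinilpotent examples and examples on the real Hilbert space. These works do not provide a moment sequence. In fact,
a quasinilpotent transitive operator cannot admit one, because its moment measure would be carried by $\{0\}$, and
then $y$ would be orthogonal to the orbit of $Tx$.

In this article we answer the question in the negative. Moreover, we show that the moment measure can be prescribed up
to a small perturbation on a small interval.

\begin{maintheorem} \label{thm:A}
Let $\mu$ be a finite positive Borel measure on $\RR$ with compact support. Suppose that on some non-empty open
interval $I$ it is given by a continuous positive density. Then for every $\epsilon \in (0,1)$ there are a real
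continuous function $h$ with compact support in $I$ and $|h| \leq \epsilon$, a bounded operator $T$ on a separable
infinite-dimensional complex Hilbert space $H$, and non-zero $x, y \in H$ such that
\begin{enumerate}[(a)]
\item $T$ is transitive,
\item $\langle T^n x, y \rangle = \int_\RR t^n \big( 1 + h(t) \big) \ud \mu(t)$ for all $n \geq 0$,
\item $\| T - T^* \| \leq \epsilon$.
\end{enumerate}
If the density is of class $C^\infty$, then so is $h$.
\end{maintheorem}

We do not claim that $T - T^*$ is compact, and the invariant subspace problem for operators with compact imaginary
part is not settled here. Theorem~\ref{thm:A} shows that a positive solution of that problem cannot rest on the
existence of a moment sequence alone.

Theorem~\ref{thm:A} has a consequence for three-term recurrences. Given bounded sequences $(a_n : n \in \NN_0)$ and
$(b_n : n \in \NN_0)$ with $a_n > 0$ and $b_n \in \RR$, the \emph{real Jacobi matrix} $\calA$ acts on every complex
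sequence by
\[
	(\calA u)_n = a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1}, \quad (n \geq 0),
\]
where $a_{-1} u_{-1} = 0$. On $\ell^2(\NN_0)$ it is self-adjoint, and by its \emph{spectral measure} we mean the one
associated with the vector $(1, 0, 0, \ldots)$. By a \emph{Hilbert sequence space} we mean a linear subspace of
$\CC^{\NN_0}$ with a complete inner product, in which the coordinate functionals are continuous and the finitely
supported sequences form a dense subspace.

\begin{maintheorem} \label{thm:B}
Let $\calA$ be a real Jacobi matrix whose spectral measure satisfies the hypothesis of Theorem~\ref{thm:A}. Then for
every $\epsilon > 0$ there are a real Jacobi matrix $\widetilde{\calA}$ whose entries satisfy
\[
	\sup_{n \geq 0} \big( |\tilde{a}_n - a_n| + |\tilde{b}_n - b_n| \big) \leq \epsilon,
\]
and a Hilbert sequence space on which $\widetilde{\calA}$ acts as a bounded transitive operator.
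\end{maintheorem}

We now outline the proof of Theorem~\ref{thm:A}. As in \cite{Claude}, the operator $T$ is a limit of matrices, each
similar to one Jordan cell and obtained by coupling many copies of its predecessor. The coupling step
(Proposition~\ref{prop:double}) and the averaging argument in Proposition~\ref{prop:reach} are taken from there. We
prove them in the form we need, following the presentation in \cite{Badea}. Each coupling disturbs the functional
$p \mapsto \langle p(T) x, y \rangle$, and our task is to keep this functional a positive measure on $\RR$. We place
the common eigenvalue $i$ of the matrices on the boundary of a domain $\Omega$ with a notch, in such a way that the
real line crosses the notch. Reflection in the real line splits the disturbance into a small \emph{real} density and a
small measure on $\Omega$. The density becomes a part of $h$. The measure is realised by short vectors in an
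additional summand, in the spirit of the iteration of S.~Brown \cite{Brown}. Since $i$ is accessible from the outside
of $\Omega$, the polynomials responsible for transitivity can be taken small on $\Omega$. Hence they are small on all
the additional summands.

The article is organised in the following way. Section~\ref{sec:2} contains the definitions and an approximation
lemma. In Section~\ref{sec:3} we couple blocks, and in Section~\ref{sec:4} we prove two results on the representation
of functionals. The limit operator is constructed in Section~\ref{sec:5}, which ends with the proof of
Theorem~\ref{thm:A}. Theorem~\ref{thm:B} and further applications are proved in Section~\ref{sec:6}.

\subsection*{Notation}
We write $\NN_0$ for the set of non-negative integers and $\calP$ for the algebra of complex polynomials. For
$F \subset \CC$ we set $\|p\|_F = \sup_F |p|$. The total variation norm of a measure $\nu$ is $\|\nu\|$. Inner products
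are linear in the first variable. If $S$ acts on $K$, then $\Im S = (S - S^*)/(2i)$, and $S^{(D)}$ is the orthogonal
sum of $D$ copies of $S$, acting on $K^D$.

\section{Preliminaries} \label{sec:2}
This section introduces the matrices and the planar domain from which the operator is built.

\subsection{Blocks}
A \emph{block} is an operator $B$ on a non-zero finite-dimensional Hilbert space $K$ which is similar to a single
Jordan cell with the eigenvalue $i$. Let $d = \dim K$ and $N = B - i \Id$. Then $N$ is similar to the multiplication
by $z$ on $\calP / z^d \calP$. Consequently, for $0 \leq k \leq d$,
\begin{equation} \label{eq:2}
	\ran N^k = \ker N^{d-k},
\end{equation}
and
\begin{equation} \label{eq:3}
	v \notin \ran N^k \quad \Longrightarrow \quad \ran N^{k+1} \subset \big\{ N^2 p(N) v : p \in \calP \big\}.
\end{equation}
We set $\calP_0 = (z-i)^2 \calP$ and $\calI(B) = \{ p(B) : p \in \calP_0 \}$. The operators $N^k$, $2 \leq k < d$,
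form a basis of $\calI(B)$. Let $\calI_1(B)$ be the closed unit ball of $\calI(B)$. Borrowing a term from \cite{Tao},
we define the \emph{reach}
\[
	r_B(v, w) = \max \big\{ \Re \langle A v, w \rangle : A \in \calI_1(B) \big\}, \quad (v, w \in K).
\]
It is a continuous non-negative function. It is positive at $(v,w)$ if $\langle Av, w \rangle \neq 0$ for some
$A \in \calI(B)$.

Let $\Delta_\rho$ be the closed disc with centre $i$ and radius $\rho$, and let $\Delta = \Delta_{1/2}$.

\begin{lemma} \label{lem:resolvent}
Let $S$ act on $K$ and $S'$ on $K^D$, and let both have the spectrum $\{i\}$. Set
$\Lambda = \max_{z \in \partial \Delta} \| (z - S)^{-1} \|$. If $\| S' - S^{(D)} \| \leq \tau \leq 1/(2\Lambda)$, then
\[
	\big\| p(S') - p\big(S^{(D)}\big) \big\| \leq \Lambda^2 \tau \|p\|_\Delta, \quad (p \in \calP).
\]
\end{lemma}
\begin{proof}
By the Neumann series, the resolvents of $S'$ and $S^{(D)}$ differ on $\partial \Delta$ by at most $2 \Lambda^2 \tau$.
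It remains to apply the Riesz--Dunford formula on this circle, whose length is $\pi$.
\end{proof}

\subsection{The notched domain}
Fix $L \geq 3$ and set
\begin{equation} \label{eq:4}
	\Omega = \big\{ z : |\Re z| < L,\ |\Im z| < 3 \big\} \setminus \big\{ z : |\Re z| \leq 1,\ \Im z \leq 1 \big\}.
\end{equation}
This is a connected open set, and $i$ is the midpoint of the upper side of the notch. The set $\Omega$ contains all
real $t$ with $1 < |t| < L$, as well as the semicircle
\[
	\Gamma = \{ z : |z| = 2,\ \Im z \geq 0 \},
\]
which we orient from $2$ to $-2$.

\begin{proposition} \label{prop:small}
Let $B$ be a block and $\gamma > 0$. Then there are $\rho \in (0, 1/2)$ and a linear map $A \mapsto q_A$ from
$\calI(B)$ to $\calP_0$ such that
\[
	q_A(B) = A \quad \text{and} \quad \| q_A \|_{\Omega \cup \Delta_\rho} \leq \gamma \|A\|, \quad (A \in \calI(B)).
\]
\end{proposition}
\begin{proof}
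Let $d$ be the size of $B$ and let $2 \leq k < d$. For $s \in (0,1)$ set $\zeta = (1-s) i$ and
\[
	\phi(z) = \frac{z - i}{z - \zeta} = 1 - \frac{i s}{z - \zeta}, \qquad f(z) = (z-i)^k \big( 1 - \phi(z)^d \big).
\]
On $\Omega$ we have $|z - \zeta| \geq s$. Hence $|\phi| \leq 2$ and $|z - i| \, |1 - \phi(z)| = s |\phi(z)| \leq 2s$.
Since $|1 - \phi^d| \leq 2^d |1 - \phi|$, we get
\[
	\|f\|_\Omega \leq 2^{d+1} (L+4)^{k-1} s.
\]
Moreover, $f(z) - (z-i)^k$ vanishes at $i$ to order at least $d$.

The function $f$ is holomorphic near the compact set $\overline{\Omega} \cup \Delta_{s/2}$, whose complement is
connected. By Runge's theorem, on this set $f$ is a uniform limit of polynomials. Their Taylor coefficients at $i$
converge to those of $f$, so we may correct the first $d$ of them without affecting the convergence. As $s$ is
arbitrary, there is a polynomial $q_k$ congruent to $(z-i)^k$ modulo $(z-i)^d$ with $\|q_k\|_\Omega$ as small as we
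wish. Then $q_k \in \calP_0$ and $q_k(B) = (B - i \Id)^k$. Since $q_k(i) = 0$, also $\|q_k\|_{\Delta_\rho}$ is small
for small $\rho$. It remains to extend the map $(B - i \Id)^k \mapsto q_k$ by linearity.
\end{proof}

\begin{remark}
Here complex scalars are essential. A real polynomial which is small on $\Omega$ is small on the mirror image of
$\Omega$ as well. The union of these two sets surrounds $\Delta$, so the derivatives of the polynomial at $i$ are small.
\end{remark}

\section{Coupling of blocks} \label{sec:3}
We need two ways of turning an orthogonal sum of blocks into one block.

\begin{lemma} \label{lem:glue}
Let $B$ and $C$ be blocks and $\eta > 0$. Then there is a block $B'$ with $\| B' - B \oplus C \| \leq \eta$.
\end{lemma}
\begin{proof}
Write a Jordan chain of $B - i \Id$, starting from a cyclic vector, followed by such a chain of $C - i \Id$. Let $R$
send the last vector of the first chain to the first vector of the second chain, and annihilate the other vectors of
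this basis. Then $B' = (B \oplus C) + cR$ is a block for every $c > 0$.
\end{proof}

The next result is the coupling step of \cite{Claude}, see also \cite[Lemma 2.4 and Proposition 3.2]{Badea}.

\begin{proposition} \label{prop:double}
Let $B$ be a block on $K$ and $\eta > 0$. Then there are $D \geq 3$ and a block $\widetilde{B}$ on $K^D$ such that
\begin{enumerate}[(a)]
\item $\| \widetilde{B} - B^{(D)} \| \leq \eta$,
\item $r_{\widetilde{B}}(v, w) > 0$ for all $v, w \in K^D$ with $v_1 \neq 0$ and $w_D \neq 0$,
\item for all $A_-, A_+ \in \calI(B)$ of norm at most $2$ there is $A \in \calI(\widetilde{B})$ with
\[
	\big\| A - A_- \oplus 0 \oplus \cdots \oplus 0 \oplus A_+ \big\| \leq \eta.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d = \dim K$, $N = B - i \Id$ and $0 < \kappa \leq \min\{1, \eta\}$. First, we find $D \geq 2d+1$ and numbers
$\omega_1, \ldots, \omega_D$ such that $\omega_1 = -1$, $\omega_D = 1$, $|\omega_j| \leq \kappa$ for $1 < j < D$, and
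\begin{equation} \label{eq:5}
	\prod_{j=1}^D (1 - \omega_j z) \equiv 1 \pmod{z^d}.
\end{equation}
The Taylor polynomial of order $d-1$ of $(1 - z^2)^{-1/m}$ can be written as $\prod_{k=1}^{d-1} (1 - \alpha_k z)$. It
tends to $1$ as $m \to \infty$, so for large $m$ all $|\alpha_k| \leq \kappa$. As $\omega_2, \ldots, \omega_{D-1}$ we
take each $\alpha_k$ repeated $m$ times, together with sufficiently many zeros.

Let $X = N^{(D)}$ and define $Y$ on $K^D$ by
\[
	(Y v)_j = \omega_j N v_j + \kappa v_{j-1}, \quad (1 \leq j \leq D),
\]
where $v_0 = 0$. Thus $Y$ is a triangular matrix over the commutative algebra generated by $N$, and it commutes with
$X$. By the Cayley--Hamilton theorem, $\prod_{j=1}^D (Y - \omega_j X) = 0$. In view of \eqref{eq:5} and $X^d = 0$, this
means that $Y^D = 0$.

Let $e$ be a cyclic vector of $N$ and set $e_{k,j} = X^k Y^j (e, 0, \ldots, 0)$. For $j < D$, the coordinate number
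$j+1$ of $e_{k,j}$ equals $\kappa^j N^k e$ and the later ones vanish. Hence the vectors $e_{k,j}$, $0 \leq k < d$,
$0 \leq j < D$, form a basis of $K^D$, while $e_{k,D} = 0$. Define $R$ by $R e_{d-1,j} = e_{0,j+1}$ and
$R e_{k,j} = 0$ for $k < d-1$. Take $c > 0$ with $c \|R\| \leq \kappa$ and set $M = X + cR$. The operator $M$ sends
each vector of the list
\[
	e_{0,0}, \ldots, e_{d-1,0},\ e_{0,1}, \ldots, e_{d-1,1},\ \ldots,\ e_{d-1,D-1}
\]
to a non-zero multiple of the next one, and it annihilates the last one. Therefore $\widetilde{B} = M + i \Id$ is a
block, and it satisfies (a). Moreover, $M^d e_{k,j} = c\, e_{k,j+1}$, that is
\begin{equation} \label{eq:6}
	M^d = c Y.
\end{equation}

Let $v$ and $w$ be as in (b). The first coordinate of $Y^d u$ equals $(-N)^d u_1 = 0$ for every $u \in K^D$. Hence, by
\eqref{eq:6}, $v \notin \ran M^{d^2}$. On the other hand, $w' = (0, \ldots, 0, w_D)$ satisfies $Y^d w' = 0$. Thus, by
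\eqref{eq:2} and $D \geq 2d+1$,
\[
	w' \in \ker M^{d^2} = \ran M^{dD - d^2} \subset \ran M^{d^2 + 1}.
\]
By \eqref{eq:3} there is $A \in \calI(\widetilde{B})$ with $Av = w'$. Since $\langle w', w \rangle = \|w_D\|^2 > 0$, we
obtain (b).

Let $E_-$ and $E_+$ be the projections onto the first and the last coordinate. In the operator norm
\[
	M = X + O(\kappa), \qquad Y = X (E_+ - E_-) + O(\kappa),
\]
where, here and below, the implied constants depend only on $B$. Hence
\[
	\tfrac{1}{2} M^{k-2} (Y \pm M) Y = X^k E_\pm + O(\kappa), \quad (2 \leq k < d).
\]
By \eqref{eq:6}, the left-hand side belongs to $\calI(\widetilde{B})$. The operators $A_\pm$ in (c) are linear
combinations of $N^k$, $2 \leq k < d$, with coefficients bounded in terms of $B$. Thus (c) holds if $\kappa$ is small
enough.
\end{proof}

\section{Representations of functionals} \label{sec:4}
We first show that a measure on $\Omega$ is approximately a vector functional of a block. Nilpotent approximations of
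a similar kind appear in \cite{Herrero}.

\begin{proposition} \label{prop:realise}
Let $\nu$ be a complex measure with compact support in $\Omega$, and let $\rho \in (0, 1/2)$ and $\delta > 0$. Then
there are a block $C$ on a space $Z$, vectors $f, g \in Z$ and a compact set $F \subset \Omega$ such that for all
$p \in \calP$
\begin{enumerate}[(a)]
\item $\|p(C)\| \leq \|p\|_{\Omega \cup \Delta_\rho}$ and $\|\Im C\| \leq 3$,
\item $\|f\|^2 \leq \|\nu\| + \delta$ and $\|g\|^2 \leq \|\nu\|$,
\item $\big| \langle p(C) f, g \rangle - \int p \ud \nu \big| \leq \delta \|p\|_{F \cup \Delta}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Omega$ is connected, there is a connected open set, with compact closure $F \subset \Omega$, which contains
$\supp \nu$ and meets the interior of $\Delta_\rho$. Let $U$ be its union with the interior of $\Delta_\rho$. Let
$\sigma$ be the sum of $|\nu|$ and of the area measure on $U$ normalised to have mass $\delta$. The holomorphic
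functions on $U$ which belong to $L^2(\sigma)$ form a Hilbert space $\calB$. Indeed, it is the Bergman space of $U$
with an equivalent norm.

For $m \geq 1$ let $\calB_m \subset \calB$ consist of the functions vanishing at $i$ to order at least $m$. This is a
closed subspace of codimension $m$, invariant under the multiplication by $z$. Let $\Pi_m$ be the orthogonal projection
onto $Z = \calB \ominus \calB_m$, and let $C$ be the compression of the multiplication by $z$ to $Z$. Then
\begin{equation} \label{eq:7}
	p(C) \Pi_m u = \Pi_m (p u), \quad (p \in \calP,\ u \in \calB).
\end{equation}
Hence $C$ is similar to the multiplication by $z$ on $\calP / (z-i)^m \calP$, so it is a block. The bounds in (a) hold
because $p(C)$ and $\Im C$ are compressions of the multiplications by $p$ and by $\Im z$ on $L^2(\sigma)$.

Since $|\int u \ud \nu| \leq \|\nu\|^{1/2} \|u\|$, there is $g_0 \in \calB$ with $\|g_0\|^2 \leq \|\nu\|$ such that
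$\int u \ud \nu = \langle u, g_0 \rangle$ for all $u \in \calB$. Set $f = \Pi_m 1$ and $g = \Pi_m g_0$. Then (b) holds,
and by \eqref{eq:7}
\[
	\Big| \langle p(C) f, g \rangle - \int p \ud \nu \Big| = \big| \langle p, \Pi_m g_0 - g_0 \rangle \big|
	\leq (\|\nu\| + \delta)^{1/2} \, \| \Pi_m g_0 - g_0 \| \, \|p\|_U.
\]
As $U$ is connected, $\bigcap_m \calB_m = \{0\}$. Therefore $\Pi_m g_0 \to g_0$, and (c) holds for large $m$.
\end{proof}

The error in (c) involves the disc $\Delta$, which is not contained in $\Omega$. The next proposition moves this part
of the error to the real line.

\begin{proposition} \label{prop:reflect}
There are absolute constants $(c_k : k \in \NN_0)$ with the following property. Let $F \subset \Omega$ be compact and
let $\ell$ be a linear functional on $\calP$ with $|\ell(p)| \leq \delta \|p\|_{F \cup \Delta}$. Then
\[
	\ell(p) = \int_\RR p(t) \varphi(t) \ud t + \int p \ud \nu, \quad (p \in \calP),
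\]
where $\varphi$ is a \emph{real} $C^\infty$ function supported in $[-2,2]$, $\nu$ is a complex measure with compact
support in $\Omega$, and
\[
	\|\nu\| \leq c_0 \delta, \qquad \|\varphi^{(k)}\|_\RR \leq c_k \delta, \quad (k \geq 0).
\]
\end{proposition}
\begin{proof}
By the Hahn--Banach and Riesz theorems, $\ell(p) = \int p \ud \nu' + \int p \ud \nu''$, where $\nu'$ is supported in
$F$, $\nu''$ is supported in $\Delta$, and $\|\nu'\| + \|\nu''\| \leq \delta$. Set
\[
	G(z) = \frac{1}{2 \pi i} \int \frac{\ud \nu''(\zeta)}{z - \zeta}, \qquad G^\#(z) = \overline{G(\overline{z})}.
\]
The closed curve $[-2,2] \cup \Gamma$ winds once around $\Delta$, and $G^\#$ is holomorphic on a neighbourhood of the
closed upper half-plane. On the real line $G + G^\# = 2 \Re G$. Hence, by Cauchy's formula and Cauchy's theorem,
\[
	\int p \ud \nu'' = \int_{-2}^2 p(t) \, 2 \Re G(t) \ud t + \int_\Gamma p(z) \big( G(z) + G^\#(z) \big) \ud z.
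\]
Fix a real $C^\infty$ function $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-3/2, 3/2]$. We put
$\varphi = 2 \chi \Re G$ and
\[
	\nu = \nu' + 2 (1 - \chi) \Re G \ud t \big|_{[-2,2]} + (G + G^\#) \ud z \big|_\Gamma.
\]
The support of $\nu$ is a compact subset of $\Omega$. The estimates follow because the curve lies at distance at least
$1/2$ from $\Delta$ and from its mirror image.
\end{proof}

\section{The limit operator} \label{sec:5}
This section is devoted to the following result, from which Theorem~\ref{thm:A} follows by rescaling.

\begin{theorem} \label{thm:1}
Let $\nu_0$ be a complex measure with compact support in $\Omega$ and let $\epsilon > 0$. Then there are a transitive
operator $T$ with $\|\Im T\| \leq 4$ on a separable infinite-dimensional complex Hilbert space $H$, vectors
$x, y \in H$, and a real $C^\infty$ function $\varphi$ supported in $[-2,2]$ with $|\varphi| \leq \epsilon$, such that
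\begin{equation} \label{eq:8}
	\langle p(T) x, y \rangle = \int p \ud \nu_0 - \int_\RR p(t) \varphi(t) \ud t, \quad (p \in \calP).
\end{equation}
\end{theorem}

\subsection{Construction and basic properties}
Set $\delta_n = 2^{-n-1} \epsilon / c_0$. We start with $K_0 = \CC$, $B_0 = i$, $x_0 = y_0 = 0$, $\rho_0 = 1/2$ and
$\theta_0 = 1$. Let $n \geq 1$. Suppose we have a block $B_{n-1}$ on $K_{n-1}$, vectors $x_{n-1}, y_{n-1} \in K_{n-1}$,
a measure $\nu_{n-1}$ with compact support in $\Omega$, and positive numbers $\rho_{n-1}$, $\theta_{n-1}$ and
$\beta_1, \ldots, \beta_{n-1}$. We make the following choices in the given order.

\begin{enumerate}[(1)]
\item Set
\begin{equation} \label{eq:9}
	\gamma_n = \frac{2^{-n}}{24} \min \{ 1, \beta_1, \ldots, \beta_{n-1} \}.
\end{equation}
Proposition~\ref{prop:small} gives $\rho_n \in (0, \rho_{n-1})$ and polynomials $q_{n,A} \in \calP_0$, depending
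linearly on $A$, such that
\begin{equation} \label{eq:10}
	q_{n,A}(B_{n-1}) = A, \qquad \| q_{n,A} \|_{\Omega \cup \Delta_{\rho_n}} \leq \gamma_n,
	\quad (A \in \calI_1(B_{n-1})).
\end{equation}

\item The polynomials in \eqref{eq:10} have bounded degrees and coefficients. Hence there is
$\theta_n \in (0, \theta_{n-1}/2]$ such that, for all $A \in \calI_1(B_{n-1})$ and all operators $S, S'$ of norm at most
$L+4$,
\begin{equation} \label{eq:11}
	\|S - S'\| \leq 2 \theta_n \quad \Longrightarrow \quad \| q_{n,A}(S) - q_{n,A}(S') \| \leq \gamma_n.
\end{equation}

\item Proposition~\ref{prop:realise}, applied to $\nu_{n-1}$, $\rho_n$ and $\delta_n$, gives a block $C_n$ on $Z_n$,
vectors $f_n, g_n$ and a compact set $F_n \subset \Omega$.

\item Let $0 < \eta \leq \min \{ \gamma_n, \theta_n/2 \}$. By Lemma~\ref{lem:glue} there is a block $B_n'$ on
$K_n' = K_{n-1} \oplus Z_n$ within $\eta$ of $B_{n-1} \oplus C_n$. Proposition~\ref{prop:double}, applied to $B_n'$ and
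$\eta$, gives a block $B_n$ on $K_n = (K_n')^{D_n}$. Thus
\begin{equation} \label{eq:12}
	\big\| B_n - (B_{n-1} \oplus C_n)^{(D_n)} \big\| \leq 2 \eta \leq \theta_n.
\end{equation}
Define the isometry $\iota_n : K_n' \to K_n$ by $\iota_n u = 2^{-1/2} (u, 0, \ldots, 0, u)$, and set
\[
	x_n = \iota_n (x_{n-1} \oplus f_n), \qquad y_n = \iota_n (y_{n-1} \oplus g_n).
\]
The norms of these vectors do not depend on $\eta$. By Lemma~\ref{lem:resolvent} with $S = B_{n-1} \oplus C_n$, we can
take $\eta$ so small that for all $p \in \calP$
\begin{equation} \label{eq:13}
	\big| \langle p(B_n) x_n, y_n \rangle - \langle p(B_{n-1}) x_{n-1}, y_{n-1} \rangle
	- \langle p(C_n) f_n, g_n \rangle \big| \leq \delta_n \|p\|_\Delta.
\end{equation}

\item By \eqref{eq:13} and Proposition~\ref{prop:realise}(c), the left-hand side of the next formula is bounded in
modulus by $2 \delta_n \|p\|_{F_n \cup \Delta}$. Hence Proposition~\ref{prop:reflect} gives a real function $\varphi_n$
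and a measure $\nu_n$ such that
\begin{equation} \label{eq:14}
	\langle p(B_{n-1}) x_{n-1}, y_{n-1} \rangle + \int p \ud \nu_{n-1} - \langle p(B_n) x_n, y_n \rangle
	= \int_\RR p \, \varphi_n \ud t + \int p \ud \nu_n,
\end{equation}
and
\begin{equation} \label{eq:15}
	\|\nu_n\| \leq 2 c_0 \delta_n, \qquad \|\varphi_n^{(k)}\|_\RR \leq 2 c_k \delta_n, \quad (k \geq 0).
\end{equation}

\item For $v \in K_n$ let $V_n^- v$ and $V_n^+ v$ be $\sqrt{2}$ times the $K_{n-1}$-components of the first and of the
last coordinate of $v$, respectively. Write $r_n = r_{B_n}$ and set
\begin{equation} \label{eq:16}
	\beta_n = \min \big\{ r_n(v,w) : \|v\|, \|w\| \leq 2,\ \|V_n^- v\| \geq \tfrac{1}{2},\
	\|V_n^+ w\| \geq \tfrac{1}{2} \big\}.
\end{equation}
By compactness and Proposition~\ref{prop:double}(b), we have $\beta_n > 0$.
\end{enumerate}

This completes the induction. Since $\|C_n\| \leq L+3$, $\|\Im C_n\| \leq 3$ and $\sum_{n \geq 1} \theta_n \leq 1$, we
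obtain
\begin{equation} \label{eq:17}
	\|B_n\|,\ \|B_n'\| \leq L + 4, \qquad \|\Im B_n\| \leq 4.
\end{equation}

We identify $u \in K_{n-1}$ with $\iota_n(u \oplus 0) \in K_n$. Then the maps $V_n^\pm : K_n \to K_{n-1}$ satisfy
\begin{equation} \label{eq:18}
	V_n^\pm u = u \quad (u \in K_{n-1}), \qquad
	\tfrac{1}{2} \big( \|V_n^- v\|^2 + \|V_n^+ v\|^2 \big) \leq \|v\|^2 \quad (v \in K_n).
\end{equation}
Moreover, for every operator $S$ on $K_{n-1}$,
\begin{equation} \label{eq:19}
	K_{n-1} \text{ reduces } (S \oplus C_n)^{(D_n)}, \text{ and the restriction equals } S.
\end{equation}

Let $H$ be the completion of $\bigcup_n K_n$, and let $P_n$ be the orthogonal projection onto $K_n$. The space $H$ is
separable and infinite-dimensional. By \eqref{eq:12} and \eqref{eq:19}, $\|B_n u - B_{n-1} u\| \leq \theta_n \|u\|$ for
$u \in K_{n-1}$. Together with \eqref{eq:17}, this shows that $B_n P_n$ converges strongly to a bounded operator $T$
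with $\|\Im T\| \leq 4$, and that in the strong operator topology
\begin{equation} \label{eq:20}
	\lim_{n \to \infty} p(B_n) P_n = p(T), \quad (p \in \calP).
\end{equation}

\subsection{The proof of transitivity}
We begin by showing that the reach survives each step, in spite of the additional summand.

\begin{lemma} \label{lem:step}
For $n \geq 1$ and $v, w \in K_n$,
\[
	r_n(v, w) \geq \frac{1}{2} \sum_{\pm} r_{n-1} \big( V_n^\pm v, V_n^\pm w \big) - 6 \gamma_n \|v\| \|w\|.
\]
\end{lemma}
\begin{proof}
Let $A_\pm \in \calI_1(B_{n-1})$ attain the two reaches on the right-hand side, and set
$A_\pm' = q_{n, A_\pm}(B_n') \in \calI(B_n')$. By \eqref{eq:10}, \eqref{eq:11} and Proposition~\ref{prop:realise}(a),
\[
	\| A_\pm' - A_\pm \oplus 0 \| \leq \gamma_n + \| q_{n, A_\pm}(C_n) \| \leq 2 \gamma_n.
\]
In particular, $\|A_\pm'\| \leq 2$. By Proposition~\ref{prop:double}(c) there is $A \in \calI(B_n)$ within $3\gamma_n$
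of the contraction
\[
	A_0 = (A_- \oplus 0) \oplus 0 \oplus \cdots \oplus 0 \oplus (A_+ \oplus 0).
\]
Then $A / (1 + 3 \gamma_n)$ belongs to $\calI_1(B_n)$ and lies within $6 \gamma_n$ of $A_0$. Since
$\langle A_0 v, w \rangle = \frac{1}{2} \sum_\pm \langle A_\pm V_n^\pm v, V_n^\pm w \rangle$, the lemma follows.
\end{proof}

\begin{proposition} \label{prop:reach}
For all unit vectors $\xi, \zeta \in H$ there is $n \geq 1$ such that
\[
	r_m(P_m \xi, P_m \zeta) \geq \beta_n / 4, \quad (m > n).
\]
\end{proposition}
\begin{proof}
Choose $n$ so that $a = P_{n-1} \xi$ and $b = P_{n-1} \zeta$ satisfy $\|\xi - a\| \leq 1/8$ and
$\|\zeta - b\| \leq 1/8$. Let $m > n$, $v = P_m \xi$ and $w = P_m \zeta$. Then also $\|v - a\| \leq 1/8$ and
$\|w - b\| \leq 1/8$. For a sequence of signs $s = (s_{n+1}, \ldots, s_m)$ set
\[
	V^s = V_{n+1}^{s_{n+1}} \cdots V_m^{s_m} : K_m \to K_n,
\]
and let $\mathbb{E}$ denote the average over all $s$. By \eqref{eq:18} and the Schwarz inequality, the average of
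$\|V_k^\pm v'\| \|V_k^\pm w'\|$ over the two signs does not exceed $\|v'\| \|w'\|$. Hence, iterating
Lemma~\ref{lem:step} and using \eqref{eq:9}, we get
\begin{equation} \label{eq:21}
	r_m(v, w) \geq \mathbb{E}\, r_n(V^s v, V^s w) - 6 \sum_{k=n+1}^m \gamma_k
	\geq \mathbb{E}\, r_n(V^s v, V^s w) - \frac{\beta_n}{4}.
\end{equation}

By \eqref{eq:18}, $\mathbb{E} \|V^s v - a\|^2 = \mathbb{E} \|V^s (v - a)\|^2 \leq 1/64$, and the same holds for $w$ and
$b$. Thus, by Chebyshev's inequality, at least half of the sequences $s$ satisfy both
\[
	\|V^s v - a\| \leq \tfrac{1}{4} \quad \text{and} \quad \|V^s w - b\| \leq \tfrac{1}{4}.
\]
For these $s$ we have $\|V^s v\|, \|V^s w\| \leq 2$. Since $V_n^- a = a$ and $\|V_n^-\| \leq \sqrt{2}$,
\[
	\|V_n^- V^s v\| \geq \frac{7}{8} - \frac{\sqrt{2}}{4} > \frac{1}{2},
\]
and similarly $\|V_n^+ V^s w\| > 1/2$. Therefore \eqref{eq:16} gives $\mathbb{E}\, r_n(V^s v, V^s w) \geq \beta_n / 2$,
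and the claim follows from \eqref{eq:21}.
\end{proof}

\begin{proposition} \label{prop:transitive}
The operator $T$ is transitive.
\end{proposition}
\begin{proof}
It is enough to find, for all unit vectors $\xi, \zeta \in H$, a polynomial $q$ with
$\langle q(T) \xi, \zeta \rangle \neq 0$. Let $n$ be given by Proposition~\ref{prop:reach} and let $m > n$. Take
$A \in \calI_1(B_m)$ with $\Re \langle A P_m \xi, P_m \zeta \rangle \geq \beta_n / 4$, and set $q = q_{m+1, A}$.

Define operators $S_l$ on $K_l$ by
\[
	S_m = B_m, \qquad S_l = (S_{l-1} \oplus C_l)^{(D_l)}, \quad (l > m).
\]
Each $S_l$ is an orthogonal sum of copies of $B_m$ and of $C_k$, $m < k \leq l$. In particular, $\|S_l\| \leq L+4$.
Since $\rho_k \leq \rho_{m+1}$, Proposition~\ref{prop:realise}(a) and \eqref{eq:10} give $\|q(C_k)\| \leq \gamma_{m+1}$.
As $q(B_m) = A$, we obtain $\|q(S_l)\| \leq 1$. By \eqref{eq:19}, the subspace $K_m$ reduces $q(S_l)$ and the restriction
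equals $A$. Hence
\[
	\Re \langle q(S_l) P_l \xi, P_l \zeta \rangle \geq \frac{\beta_n}{4} - \|\xi - P_m \xi\| \|\zeta - P_m \zeta\|.
\]
By \eqref{eq:12}, $\|B_l - S_l\| \leq \sum_{k > m} \theta_k \leq 2 \theta_{m+1}$. Thus \eqref{eq:11} gives
$\|q(B_l) - q(S_l)\| \leq \gamma_{m+1}$. Letting $l \to \infty$ and using \eqref{eq:20}, we arrive at
\[
	\Re \langle q(T) \xi, \zeta \rangle \geq \frac{\beta_n}{4} - \|\xi - P_m \xi\| \|\zeta - P_m \zeta\| - \gamma_{m+1}.
\]
Since $n$ is fixed, the right-hand side is positive for large $m$.
\end{proof}

It remains to identify the moments.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We have $\|x_n - x_{n-1}\| = \|f_n\|$ and $\|y_n - y_{n-1}\| = \|g_n\|$. By Proposition~\ref{prop:realise}(b) and
\eqref{eq:15}, these norms are $O(2^{-n/2})$. Hence $x_n \to x$ and $y_n \to y$ in $H$. By \eqref{eq:15}, the series
$\varphi = \sum_{n \geq 1} \varphi_n$ defines a real $C^\infty$ function supported in $[-2,2]$ with
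$|\varphi| \leq \epsilon$. Summing \eqref{eq:14} we obtain
\[
	\langle p(B_n) x_n, y_n \rangle = \int p \ud \nu_0 - \sum_{k=1}^n \int_\RR p \, \varphi_k \ud t - \int p \ud \nu_n.
\]
The last term tends to zero, because $\Omega$ is bounded and $\|\nu_n\| \to 0$. Thus \eqref{eq:8} follows from
\eqref{eq:20}. Finally, $T$ is transitive by Proposition~\ref{prop:transitive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $t_0 \in I$. For $\lambda > 0$ let $\mu_\lambda$ be the image of $\mu$ under $t \mapsto (t - t_0)/\lambda$,
multiplied by the constant which makes its density $\varrho$ equal to $1$ at the origin. Take $\lambda \leq \epsilon/8$
so small that $[t_0 - 3\lambda, t_0 + 3\lambda] \subset I$ and $|\varrho - 1| \leq \epsilon/4$ on $[-3,3]$. Choose $L$ in
\eqref{eq:4} with $\supp \mu_\lambda \subset (-L, L)$.

Let $\psi$ be a $C^\infty$ function supported in $[-3,3]$ such that $0 \leq \psi \leq 1$ and $\psi = 1$ on $[-2,2]$. The
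measure $\mu' = \mu_\lambda + \psi (1 - \varrho) \ud t$ coincides with the Lebesgue measure on $[-2,2]$. Hence
\[
	\nu_0 = \mu' \big|_{\RR \setminus [-2,2]} - \mathrm{d} z \big|_\Gamma
\]
has compact support in $\Omega$, and by Cauchy's theorem $\int p \ud \nu_0 = \int p \ud \mu'$ for all $p \in \calP$. By
Theorem~\ref{thm:1}, applied with $\epsilon/4$, there are a transitive operator $T_0$ with $\|\Im T_0\| \leq 4$ and
vectors $x, y$ such that
\[
	\langle p(T_0) x, y \rangle = \int_\RR p \, (1 + h_0) \ud \mu_\lambda, \quad (p \in \calP),
\]
where
\[
	h_0 = \frac{\psi (1 - \varrho) - \varphi}{\varrho} \text{ on } [-3,3], \qquad h_0 = 0 \text{ elsewhere}.
\]
The function $h_0$ is real and continuous, it satisfies $|h_0| \leq 2\epsilon/3$, and it is $C^\infty$ if $\varrho$ is.
Now set $T = t_0 \Id + \lambda T_0$ and $h(t) = h_0((t - t_0)/\lambda)$, and multiply $x$ by a suitable positive
constant. Then (a) and (b) hold, and $\|T - T^*\| \leq 8 \lambda \leq \epsilon$. The vectors $x$ and $y$ are non-zero
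because $\langle x, y \rangle > 0$.
\end{proof}

\section{Applications} \label{sec:6}
We conclude with three groups of consequences of Theorem~\ref{thm:A}.

\subsection{Moment measures}
\begin{corollary}
Let $a < b$. The moment measures of transitive operators which are supported in $[a,b]$ are dense, in the total
variation norm, in the set of all finite positive measures on $[a,b]$.
\end{corollary}
\begin{proof}
Let $\mu$ be a finite positive measure on $[a,b]$ and $\epsilon \in (0,1)$. Choose a non-empty open interval
$I \subset [a,b]$ with $\mu(I) \leq \epsilon$, and replace $\mu$ on $I$ by the uniform measure of mass $\epsilon$.
Theorem~\ref{thm:A}, applied to the new measure, gives a moment measure within $3 \epsilon$ of $\mu$.
\end{proof}

In particular, a moment measure of a transitive operator can be arbitrarily close to a point mass, although it can
never be equal to one.

\begin{remark}
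In parts (a) and (b) of Theorem~\ref{thm:A} one can have $x = y$. Indeed, the operator
\[
	Q u = u - \frac{\langle u, x \rangle}{\|x\|^2} x + \frac{\langle u, y \rangle}{\langle x, y \rangle} y
\]
is positive and injective, and $Q - \Id$ has finite rank. Hence $\langle Q \,\cdot\,, \cdot \rangle$ is an equivalent
inner product. Since $Qx = y$, we have $\langle Q T^n x, x \rangle = \langle T^n x, y \rangle$.
\end{remark}

\subsection{Jacobi matrices}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu$ be the spectral measure of $\calA$. Apply Theorem~\ref{thm:A} with a small $\delta \in (0, 1/2)$ in place of
$\epsilon$, and set $\tilde{\mu} = (1 + h) \mu$. Let $p_n$ and $\tilde{p}_n$ be the orthonormal polynomials of $\mu$ and
$\tilde{\mu}$, with positive leading coefficients $\kappa_n$ and $\tilde{\kappa}_n$. Let $\widetilde{\calA}$ be the real
Jacobi matrix defined by the recurrence
\begin{equation} \label{eq:22}
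	t \tilde{p}_n(t) = \tilde{a}_{n-1} \tilde{p}_{n-1}(t) + \tilde{b}_n \tilde{p}_n(t) + \tilde{a}_n \tilde{p}_{n+1}(t),
	\quad (n \geq 0),
\end{equation}
where $\tilde{p}_{-1} = 0$. We have
\[
	a_n = \frac{\kappa_n}{\kappa_{n+1}}, \qquad b_n = \int t \, p_n(t)^2 \ud \mu(t),
\]
and likewise for $\widetilde{\calA}$. The number $\kappa_n^{-2}$ is the minimum of $\int |P|^2 \ud \mu$ over monic $P$ of
degree $n$. Hence $1 - \delta \leq \kappa_n^2 / \tilde{\kappa}_n^2 \leq 1 + \delta$, and so
$\tilde{a}_n = a_n + O(\delta)$ uniformly in $n$. Moreover,
\[
	\int (\tilde{p}_n - p_n)^2 \ud \mu = \int \tilde{p}_n^2 \ud \mu - 2 \frac{\tilde{\kappa}_n}{\kappa_n} + 1 = O(\delta),
\]
which gives $\tilde{b}_n = b_n + O(\sqrt{\delta})$ uniformly in $n$. Thus the entries are as required if $\delta$ is
small.

Define $\Phi : H \to \CC^{\NN_0}$ by
\[
	(\Phi u)_n = \langle \tilde{p}_n(T) u, y \rangle.
\]
By Theorem~\ref{thm:A}(b), $\Phi$ sends $\tilde{p}_m(T) x$ to the $m$-th unit sequence. These vectors span a dense
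subspace, because $T$ is transitive. The kernel of $\Phi$ is a closed invariant subspace which does not contain $x$, so
it is trivial. Hence $\calH = \Phi(H)$, with the inner product transferred from $H$, is a Hilbert sequence space.
Finally, \eqref{eq:22} gives $\Phi T = \widetilde{\calA} \Phi$, so $\widetilde{\calA}$ acting on $\calH$ is unitarily
equivalent to $T$.
\end{proof}

\begin{example}
Let $a_n = 1$ and $b_n = 0$. The spectral measure has the density $\frac{1}{2\pi} \sqrt{4 - t^2}$ on $[-2,2]$, so
Theorem~\ref{thm:B} applies. The measure $\tilde{\mu}$ is again supported on $[-2,2]$ and has a positive density on
$(-2,2)$. By Rakhmanov's theorem \cite{Rakhmanov}, this implies $\tilde{a}_n \to 1$ and $\tilde{b}_n \to 0$.
\end{example}

\begin{remark}
The space $\calH$ in Theorem~\ref{thm:B} is never closed under complex conjugation of the coordinates. Otherwise the
conjugation would be continuous by the closed graph theorem. The theorem of Atzmon and Godefroy would then give a
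non-trivial closed invariant subspace $\mathcal{M}$ of the real part of $\calH$, and $\mathcal{M} + i \mathcal{M}$ would
be a non-trivial closed invariant subspace of $\calH$.
\end{remark}

\subsection{Hermitian forms and positive definite sequences}
A transitive operator can be symmetric with respect to a closed positive definite Hermitian form, namely the form
$\langle W \cdot, W \cdot \rangle$ in the following statement.

\begin{corollary}
There are a transitive operator $T$ on $H$, a bounded self-adjoint operator $J$ on $\ell^2(\NN_0)$, and a closed,
densely defined, injective operator $W$ from $H$ to $\ell^2(\NN_0)$ with dense range, such that $T$ leaves $\Dom(W)$
invariant and $W T u = J W u$ for $u \in \Dom(W)$.
\end{corollary}
\begin{proof}
In the notation of the preceding proof, let $J$ be the restriction of $\widetilde{\calA}$ to $\ell^2(\NN_0)$, and let $W$
be the restriction of $\Phi$ to $\Phi^{-1}(\ell^2(\NN_0))$. It is closed because the coordinate functionals are
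continuous on both $\calH$ and $\ell^2(\NN_0)$. Its domain and range are dense because the finitely supported sequences
are dense in both spaces. The remaining claims follow from the injectivity of $\Phi$ and from
$\Phi T = \widetilde{\calA} \Phi$.
\end{proof}

The analogue of the Atzmon--Godefroy theorem for the unit circle fails as well.

\begin{corollary}
There are an invertible operator $U$ on $H$ and vectors $x, y$ such that both $U$ and $U^{-1}$ are transitive, and
$\big( \langle U^n x, y \rangle : n \in \ZZ \big)$ is a non-zero positive definite sequence.
\end{corollary}
\begin{proof}
Take $T$, $x$ and $y$ from Theorem~\ref{thm:A}, and set $U = \exp(i T / \|T\|)$. Expanding the exponential we get
\[
	\langle U^n x, y \rangle = \int_\RR e^{i n t / \|T\|} \big( 1 + h(t) \big) \ud \mu(t), \quad (n \in \ZZ).
\]
The spectra of $U$ and $U^{-1}$ lie in the open right half-plane, where the principal logarithm is a locally uniform
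limit of polynomials. Hence $T$ is a norm limit of polynomials in $U$, and also of polynomials in $U^{-1}$. Therefore
every closed invariant subspace of either operator is invariant under $T$.
\end{proof}

\end{document}
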